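\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cl{{\mathcal L}}
\def\cn{{\mathcal N}}
\def\h{{\mathfrak h}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\k{{\Bbbk}}
\def\wK{{\widetilde K}}
\def\wA{{\widehat A}}
\def\abs#1{{\left|#1\right|}}
\def\spn#1{{\langle #1\rangle}}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

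\title{Free ideals in the homotopy Lie algebra of an arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy Lie algebra $\g_A$ of a graded-commutative algebra $A$
is an extension of the holonomy Lie algebra by an ideal $\n_A$.
Denham and Suciu showed that $\n_A$ is free when the quadratic closure
of $A$ is Koszul and the homotopy module occupies two consecutive
degrees.  We remove the Koszul hypothesis and find the optimal range of
degrees.  For hyperplane arrangements, we then replace the degree
restriction by a condition on the intersection lattice.  If the
arrangement is hypersolvable, $\n_A$ is free as soon as the sum of any
two non-supersolvable flats has codimension at least $2$.  For
$2$-generic arrangements of any rank, this condition is also necessary.
Codimension at least $3$ ensures that the free generators can be chosen
to form a module over the holonomy Lie algebra; codimension $2$ does not.
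\end{abstract}

\maketitle

\section{Definitions and results}

\subsection{Two Lie algebras and a module}
Throughout, $\k$ is a field of characteristic $0$.  An \emph{algebra}
is a connected, graded-commutative $\k$-algebra $A$ generated by a
finite-dimensional space $A_1$.  Let $\{e_a\}$ and $\{x_a\}$ be dual
bases of $A_1$ and $A_1^*$.  The \emph{holonomy Lie algebra} $\h=\h_A$
is generated by $A_1^*$, with relations the image of
$A_2^*\to\bigwedge^2A_1^*$.  We write $R=U(\h)$.

The \emph{homotopy Lie algebra} $\g=\g_A$ consists of the primitive
elements of $\ext_A(\k,\k)$.  An element of $\ext^p$ of polynomial
degree $n$ (counted positively) has \emph{internal degree} $n-p$, and
signs are governed by this degree.  By L\"ofwall \cite{Lo}, the part of
$\g$ of internal degree $0$ is $\h$.  Thus
\[
\g_A=\n_A\rtimes\h_A,
\]
where $\n=\n_A$ is the ideal of elements of positive internal degree.

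For a graded $A$-module $N$, let $K(N)$ be the complex of left
$R$-modules
\begin{equation}\label{eq:K}
K_i(N)=R\otimes N_i^*,\qquad
d(u\otimes\phi)=\sum_a ux_a\otimes\phi(e_a\,\cdot\,).
\end{equation}
When $N$ is a nonzero quotient of $A$, we let $\wK(N)$ be the
subcomplex in which $K_0(N)=R$ is replaced by its augmentation ideal
$R_+$.  The quadratic presentation of $R$ shows that $\wK(A)$ has no
homology in degrees $0$ and $1$.

\begin{definition}
The \emph{homotopy module} of $A$ is $M=\bigoplus_{q\ge3}M_q$, where
$M_q=H_{q-1}(\wK(A))$.  We write $W$ for the same module with $M_q$
placed in internal degree $q-2$.
\end{definition}

If the quadratic closure $B$ of $A$ is Koszul, then $K(A)$ computes
$\ext_B(A,\k)$.  In that case $M$ is the module
$\ext_B(\ker(B\to A),\k)$ of Denham and Suciu \cite{DS}, and $W$ is
their $M[-2]$.

\begin{definition}
We say that $\g_A$ \emph{splits linearly} if it is isomorphic, as a
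bigraded Lie algebra, to $\Lie(W)\rtimes\h$, where $\h$ acts on the
free Lie algebra $\Lie(W)$ through its action on $W$.
\end{definition}

A linear splitting makes $\n$ free.  Conversely, if $\n$ is free, then
$\n/[\n,\n]\cong W$ as $\h$-modules (Lemma~\ref{lem:free}), so the
bigraded Hilbert series satisfy
\begin{equation}\label{eq:hilb}
h(U(\g))=h(R)\big(1-h(W)\big)^{-1}.
\end{equation}
When $B$ is Koszul, freeness of $\n$ says that $B\to A$ is a Golod
homomorphism; see \cite{Av}.

\subsection{The optimal range of degrees}
The main theorem of \cite{DS} assumes that $B$ is Koszul and that $M$
lies in two consecutive degrees.  Our first result needs no Koszul
hypothesis.

\begin{theorem}\label{thm:alg}
Let $A$ be an algebra and let $c\ge3$.
\begin{enumerate}
\item If $M_q=0$ unless $c\le q\le 2c-2$, then $\n_A$ is free.
\item If $M_q=0$ unless $c\le q\le 2c-3$, then $\g_A$ splits linearly.
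\end{enumerate}
For every $c$, each statement fails when its upper bound is raised by
one, even among Orlik--Solomon algebras.
\end{theorem}

\begin{corollary}\label{cor:rank4}
If $A$ is the Orlik--Solomon algebra of any central arrangement of rank
at most $4$, then $\n_A$ is free.  This fails in rank $5$.
\end{corollary}

Theorem~\ref{thm:alg} also corrects one case of \cite[Theorem~1.5 and
Corollary~1.6]{DS}, where a linear splitting is asserted.  When $M$
lies in degrees $3$ and $4$, the ideal $\n$ is indeed free, but there
need be no linear splitting.  Example~\ref{ex:nonsplit} shows this for
seven hyperplanes in $\C^4$.  Conclusions drawn from Hilbert series are
unaffected.

\subsection{Arrangements}
Let $\ca$ be a central complex hyperplane arrangement with
Orlik--Solomon algebra $A$.  We identify a flat $X$ with the set of
hyperplanes containing it, and write $\ca_X$ for that subarrangement.
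We call $X$ \emph{singular} if $\ca_X$ is not supersolvable.

\begin{definition}
Let
\[
\kappa(\ca)=\min\{\rk X+\rk Y-\rk(X\vee Y) : X,Y\text{ singular flats}\}.
\]
Here $X=Y$ is allowed, and $\kappa=\infty$ if no flat is singular.
\end{definition}

Viewing flats as linear subspaces, $\kappa(\ca)$ is the least
codimension of a sum $X+Y$ of singular flats.

Hypersolvable arrangements were introduced by Jambu and Papadima
\cite{JP}.  The only property we use is that such an arrangement has
the same rank-two flats as some supersolvable arrangement; see
\cite[Theorem~4.2]{DS}.

\begin{theorem}\label{thm:hyp}
Let $\ca$ be a hypersolvable arrangement.
\begin{enumerate}
\item If $\kappa(\ca)\ge2$, then $\n_A$ is free.
\item If $\kappa(\ca)\ge3$, then $\g_A$ splits linearly.
\end{enumerate}
Neither bound can be lowered.
\end{theorem}

All the arrangements in \cite[Theorem~1.8]{DS} have $\kappa\ge2$
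(Remark~\ref{rem:range}).  In contrast with that result,
Theorem~\ref{thm:hyp} allows the degrees of $M$ to spread arbitrarily
far (Example~\ref{ex:theta}).

An arrangement is \emph{$2$-generic} if any three of its hyperplanes
are independent.  It then has the rank-two flats of a Boolean
arrangement, and $B$ is an exterior algebra.  For this class we
determine exactly when $\n_A$ is free.

\begin{theorem}\label{thm:gen}
For a $2$-generic arrangement $\ca$ of any rank, the following are
equivalent.
\begin{enumerate}
\item The Lie algebra $\n_A$ is free.
\item $\kappa(\ca)\ge2$.
\item Any two circuits satisfy
$\rk(C_1\cup C_2)\le\rk C_1+\rk C_2-2$.
\end{enumerate}
\end{theorem}

We do not obtain a necessary and sufficient condition for all
hypersolvable arrangements.  The natural candidate, $\kappa\ge2$, is
not necessary in that generality (Example~\ref{ex:converse}).  We also
leave the following open.

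\begin{question}
Does Theorem~\ref{thm:hyp} hold without hypersolvability?  For which
$2$-generic arrangements with $\kappa=2$ does $\g_A$ split linearly?
\end{question}

\subsection{Earlier work}
Besides \cite{DS}, the closest results concern algebras whose homotopy
module lies in a single degree.  For these, the Poincar\'e series was
found by L\"ofwall, with no Koszul hypothesis.  Roos \cite{Ro} reviews
that theory and uses it to exhibit arrangements for which $\g_A$ is not
finitely generated.  The degree count behind Theorem~\ref{thm:alg} is
of the kind familiar from the Golod property of ideals with linear
resolutions \cite{BF}.

Theorems~\ref{thm:hyp} and~\ref{thm:gen} require more.  The use of a
square-zero ideal in Proposition~\ref{prop:crit}(1) adapts the Golod
criteria of Herzog--Huneke \cite{HH}, Rossi--\c{S}ega \cite{RS} and
Ahangari Maleki \cite{AM}.  The main new step is to verify its
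hypothesis for hypersolvable arrangements, which we do with a graded
form of Turaev's self-intersection map \cite{Tu,Ma}.  The cycles that
prove necessity in Theorem~\ref{thm:gen} are built from flags, as in
Schechtman--Varchenko \cite{SV}.

\section{Homological preliminaries}

\subsection{The Lie model}
Let $\cl=\cl(A)$ be Quillen's differential graded Lie algebra of $A$;
see \cite{Qu} or \cite[\S22]{FHT}.  It is free on $A_+^*$, with $A_i^*$
in internal degree $i-1$ and polynomial degree $i$, and its
differential is dual to the product.  Its enveloping algebra is the
cobar construction on $A^*$, so $H(\cl)=\g$.  Maps of dg Lie algebras
$\cl\to\mathfrak L$ correspond to elements
$\tau\in A_+\otimes\mathfrak L$, of the appropriate degree, with
$d\tau+\frac12[\tau,\tau]=0$.  When comparing $\cl$ with the complexes
\eqref{eq:K}, we adjust their differentials by signs depending only on
the degree; this changes nothing up to isomorphism.

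Let $\cn$ be the kernel of $\cl\to H_0(\cl)=\h$, so that $H(\cn)=\n$.
Define $\theta$ as the composite
\[
\cl\subset U(\cl)_+=U(\cl)\otimes A_+^*\longrightarrow R\otimes A_+^*.
\]
It is the derivation determined by $\theta(\phi)=1\otimes\phi$ for
$\phi\in A_+^*$.

\begin{lemma}\label{lem:ab}
The graded Lie algebra $\cn$ is free, and $\theta$ induces an
$\h$-linear isomorphism $H(\cn/[\cn,\cn])\cong W$.
\end{lemma}

\begin{proof}
The sequence $0\to U(\cl)\otimes A_+^*\to U(\cl)\to\k\to0$ is a free
resolution over $U(\cn)$, and $\k\otimes_{U(\cn)}U(\cl)=R$.  Hence
$\tor_2^{U(\cn)}(\k,\k)=0$, and $\cn$ is free.  Moreover, $\theta$
identifies $\cn/[\cn,\cn]=\tor_1^{U(\cn)}(\k,\k)$ with the kernel of
$R\otimes A_+^*\to R$.

In the cobar differential $d\phi=\sum\pm\phi'\phi''$, only the terms
with $\phi'\in A_1^*$ survive in $R\otimes A_+^*$, and they give
\eqref{eq:K}.  So $\cn/[\cn,\cn]$ is the complex
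$\cdots\to K_3(A)\to K_2(A)\to\ker(K_1(A)\to K_0(A))$, whose homology
is $W$.
\end{proof}

We obtain a \emph{Hurewicz map} $\eta\colon\n\to W$, which is
$\h$-linear and natural in $A$.  The lower central series of $\cn$ is
finite in each polynomial degree, and gives a spectral sequence of Lie
algebras
\begin{equation}\label{eq:ss}
E^1=\Lie(W)\Longrightarrow\n
\end{equation}
with edge map $\eta$.  Its differentials are derivations that lower
internal degree by one and increase bracket length.

\begin{lemma}\label{lem:free}
The following are equivalent: $\n$ is free; $\eta$ is onto; the
spectral sequence \eqref{eq:ss} degenerates at $E^1$.  When they hold,
any bigraded linear section of $\eta$ extends to an isomorphism
$\Lie(W)\to\n$, and $\eta$ induces $\n/[\n,\n]\cong W$.
\end{lemma}

\begin{proof}
The map $\eta$ is onto exactly when all differentials vanish on $W$,
that is, when \eqref{eq:ss} degenerates.  In that case the map
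$\Lie(W)\to\n$ defined by a section is an isomorphism on associated
graded objects, hence an isomorphism.

Conversely, let $\n=\Lie(Z)$.  Lifting $Z$ to cycles gives a
quasi-isomorphism $(\Lie(Z),0)\to\cn$.  For a free dg Lie algebra, the
homology of the abelianization is a shift of the reduced
Chevalley--Eilenberg homology, which quasi-isomorphisms preserve.  Thus
$\eta$ maps $Z$ isomorphically onto $W$.
\end{proof}

For $r\ge3$, put $G_r=\bigwedge\k^r/\bigwedge^r\k^r$.  Its holonomy Lie
algebra is abelian, and $K(G_r)$ is the usual Koszul complex with its
last term removed.  So $\wK(G_r)$ has homology only in degree $r-1$,
where it is free of rank one, with generator of polynomial degree $r$.

\begin{lemma}\label{lem:prod}
For $\wA=G_{r_1}\otimes G_{r_2}$, the Hurewicz image meets
$H_{r_1+r_2-2}(K(\wA))$ only in zero.
\end{lemma}

\begin{proof}
We have $\g_{\wA}=\g_{G_{r_1}}\times\g_{G_{r_2}}$, and the inclusions
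of the factors are induced by the projections $\wA\to G_{r_j}$.  The
claim follows from naturality, since $K(G_{r_j})$ vanishes above degree
$r_j-1$.
\end{proof}

\subsection{Orlik--Solomon algebras}
We use the following facts from \cite[Chapter~3]{OT}.  The algebra $A$
of $\ca$ has generators $e_H$ for $H\in\ca$, and relations
$\partial e_C$ for circuits $C$.  Here $\partial$ is the derivation
with $\partial e_H=1$; it descends to $A$ and has square zero.  There
is a decomposition $A=\bigoplus_XA_X$ over the flats, where $A_X$ lies
in degree $\rk X$, and
\[
A_XA_Y\subseteq A_{X\vee Y},\qquad
\partial A_X\subseteq\bigoplus_{Y\lessdot X}A_Y .
\]
The sum $A_{\le X}=\bigoplus_{Y\le X}A_Y$ is the algebra of $\ca_X$,
and is a retract of $A$.

For $Z\subseteq\ca$, put $z_Z=\sum_{H\in Z}x_H$.  The relations of $\h$
are $[x_H,z_X]=0$, for flats $X$ of rank two and $H\in X$.  They make
$z=z_\ca$ central.

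\begin{lemma}\label{lem:kill}
If $D\subseteq A_+$ is an ideal with $\partial D\subseteq D$, then $z$
annihilates $H(\wK(A/D))$.
\end{lemma}

\begin{proof}
Since $\partial(e_Ha)+e_H\partial a=a$, the map
$u\otimes\phi\mapsto u\otimes(\phi\circ\partial)$ is a homotopy between
multiplication by $z$ and zero.
\end{proof}

\section{Criteria for freeness and splitting}

\subsection{Proof of Theorem~\ref{thm:alg}}
Under the hypothesis of (1), $W$ lies in internal degrees
$c-2,\dots,2c-4$.  Brackets in $\Lie(W)$ therefore have degree at least
$2c-4$.  A differential of \eqref{eq:ss} sends $W$ to brackets of
degree at most $2c-5$, so it vanishes.  By Lemma~\ref{lem:free}, $\n$
is free.

Under the hypothesis of (2), $\eta$ restricts to an isomorphism of
$\h$-modules $\n_{\le2c-5}\to W$, because $[\n,\n]$ is zero in those
degrees.  The inverse is an $\h$-linear section of $\eta$, and it gives
a linear splitting.  The next two examples show that the bounds are
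optimal.\qed

\begin{example}\label{ex:nonfree}
Let $\wA=G_c\otimes G_c$.  By the K\"unneth formula, $M_q\ne0$ exactly
for $q=c$ and $q=2c-1$.  Lemmas~\ref{lem:free} and~\ref{lem:prod} show
that $\n_{\wA}$ is not free.

Tensoring an algebra with $\bigwedge\k$ multiplies $\g$ by a central
line, and leaves $M$ and $\n$ unchanged.  Now $\wA\otimes\bigwedge\k$
is the Orlik--Solomon algebra of the graph formed by two cycles of
length $c+1$ that share an edge.  The corresponding arrangement is
$2$-generic of rank $2c-1$, with $\kappa=1$.
\end{example}

\begin{example}\label{ex:nonsplit}
Let $A=\wA/\wA_{2c-2}$.  Then $K(A)$ is $K(\wA)$ with its last term
removed, so $M_q=0$ unless $q=c$ or $q=2c-2$.  We claim that $\g_A$
does not split linearly.

The model $\cl(\wA)$ is obtained from $\cl(A)$ by adjoining generators
$\phi\in\wA_{2c-2}^*$ of internal degree $2c-3$.  Thus
$\g_A\to\g_{\wA}$ is an isomorphism in internal degrees below $2c-4$.
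In degree $2c-4$, its kernel is the $\h$-module generated by the
classes of the $d\phi$, which have polynomial degree $2c-2$.

The part of $\g_A$ of internal degree $c-2$ and polynomial degree $c$
has a basis $m_1,m_2$, with one element from each factor of $\g_{\wA}$.
The bracket $[m_1,m_2]$ dies in $\g_{\wA}$ and has polynomial degree
$2c$.  It therefore lies in $[\h,\n]$.  On the other hand, the quotient
of $\Lie(W)\rtimes\h$ by the ideal generated by $\h$ is $\Lie(W/\h W)$.
Any basis of that same bidegree stays linearly independent in $W/\h W$,
and so has nonzero bracket there.  This proves the claim.

The same argument applies to $A\otimes\bigwedge\k$, which is the
Orlik--Solomon algebra of a generic slice, of rank $2c-2$, of the
arrangement in Example~\ref{ex:nonfree}.  For $c=3$ this is a
$2$-generic arrangement of seven hyperplanes in $\C^4$, with
$\kappa=2$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:rank4}]
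If $\ca$ has rank $\ell\geq1$, then $K(A)$ ends in degree $\ell$.  So
$H_\ell(K(A))$ is a submodule of a free module over the domain $R$.  It
is killed by $z$, by Lemma~\ref{lem:kill}, and hence is zero.  Thus
$M_q=0$ for $q>\ell$, and for $\ell\le4$ we may apply
Theorem~\ref{thm:alg} with $c=3$.  Example~\ref{ex:nonfree} with $c=3$
has rank $5$.
\end{proof}

\subsection{Square-zero ideals}
The following criterion places no restriction on the degrees of $M$.

\begin{prop}\label{prop:crit}
Let $A$ be an algebra and $D\subseteq A_{\ge2}$ a graded ideal.
Suppose that $D^2=0$ and that $H(\wK(A/D))\to H(\wK(A))$ is zero.
\begin{enumerate}
\item The Lie algebra $\n_A$ is free.
\item Suppose also that there is a graded ideal $D'$ with
$D\subseteq D'\subseteq A_+$, such that $DD'=0$ and
$H(\wK(A/D'))\to H(\wK(A/D))$ is zero.  Then $\g_A$ splits linearly.
\end{enumerate}
\end{prop}

\begin{proof}
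(1) Place $K_i(D)$ in internal degree $i-1$, and put $W_D=H(K(D))$.
The exact sequence
\[
0\to\wK(A/D)\to\wK(A)\to K(D)\to0
\]
and the hypothesis identify $W$ with a submodule of $W_D$, namely the
kernel of the connecting map.

Form the dg Lie algebra $\Lie(K(D))\rtimes\h$, whose differential
extends that of $K(D)$ and is zero on $\h$.  For a homogeneous basis
$\{f_\alpha\}$ of $D$, set
\[
\tau_0=\sum_ae_a\otimes x_a,\qquad
\tau_1=\sum_\alpha f_\alpha\otimes(1\otimes f_\alpha^*).
\]
The holonomy relations give $[\tau_0,\tau_0]=0$.  The differential of
$K(D)$ gives $d\tau_1+[\tau_0,\tau_1]=0$.  Finally $[\tau_1,\tau_1]=0$,
because $D^2=0$.  So $\tau_0+\tau_1$ defines a map of dg Lie algebras
\[
\Psi\colon\cl\to\Lie(K(D))\rtimes\h
\]
over $\h$, which carries $\cn$ into $\Lie(K(D))$.

The component of $\Psi$ in $K(D)$ is a derivation.  It agrees on
generators, hence everywhere, with $\theta$ followed by restriction to
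$D$.  On the first pages of the lower central series spectral
sequences, $\Psi$ therefore induces the inclusion
$\Lie(W)\subseteq\Lie(W_D)$.  The spectral sequence of the target
degenerates, since its differential preserves bracket length.  So
\eqref{eq:ss} degenerates too, and $\n$ is free.  Moreover,
\[
\psi=H(\Psi)\colon\g\to\Lie(W_D)\rtimes\h
\]
is the identity on $\h$, and is injective on $\n$ because it is
injective on $E^\infty$.

(2) It is enough to show that $\psi(\n)\subseteq\Lie(W)$, since these
two Lie algebras have the same Hilbert series.

Let $Q=K(D'/D)$, the kernel of $K(D')\to K(D)$.  Let $\mathfrak L'$ be
the quotient of $\Lie(K(D'))$ by the ideal generated by $[Q,Q]$; this
ideal is stable under $d$ and $\h$.  Extend $\{f_\alpha\}$ to a basis
of $D'$, and define $\tau_1'$ from this basis as above.  Since $DD'=0$,
a product of two basis elements can be nonzero only when both lie
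outside $D$, and then both dual vectors lie in $Q$.  Thus
$[\tau_1',\tau_1']=0$ in $A\otimes\mathfrak L'$, and $\Psi$ lifts to a
map $\cl\to\mathfrak L'\rtimes\h$.

Fix $1\le i\le k$, and write $\Lie^k$ for bracket length $k$.  The
chain map
\[
\Lie^k(K(D'))\subseteq K(D')^{\otimes k}\longrightarrow
K(D)^{\otimes(i-1)}\otimes K(D')\otimes K(D)^{\otimes(k-i)}
\]
kills every tensor having two factors in $Q$.  It therefore factors
through $\mathfrak L'$.  Hence, for $y\in\n$, the component of
$\psi(y)$ in $W_D^{\otimes k}$ lies in
\[
W_D^{\otimes(i-1)}\otimes W'\otimes W_D^{\otimes(k-i)},
\]
where $W'$ is the image of $H(K(D'))\to W_D$.

The composite $H(K(D'))\to W_D\to H(\wK(A/D))$ factors through the map
$H(\wK(A/D'))\to H(\wK(A/D))$, which is zero.  So $W'\subseteq W$.
Letting $i$ vary, we find that the component lies in
$W^{\otimes k}\cap\Lie(W_D)=\Lie^k(W)$.
\end{proof}

\section{Hypersolvable arrangements}

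By Lemma~\ref{lem:kill}, the central element $z$ kills the homology of
certain Koszul complexes.  We now show that it acts injectively on the
homology of others.  Every $R$-linear map from the first kind to the
second must vanish, and this will give the hypotheses of
Proposition~\ref{prop:crit}.

\subsection{An operator on words}
Let $V$ be a finite set, and let $T$ be the free associative algebra on
letters $x_a$, $a\in V$.  Define $\mu\colon T_+\to T_+$ by
\[
\mu(x_{a_1}\cdots x_{a_n})=
\sum_{i\,:\,a_i=a_{i+1}}x_{a_1}\cdots\widehat{x_{a_i}}\cdots x_{a_n}.
\]
This is a graded counterpart of Turaev's self-intersection map for
loops in a punctured disk; compare \cite[\S7]{Ma}.

Given a partition of $V$, let $s_a$ be the sum of the letters in the
block of $a$.  Let $\delta$ be the derivation of $T$ with
$\delta(x_a)=[x_a,s_a]$.

\begin{lemma}\label{lem:mu}
We have $\mu(Tx_a)\subseteq Tx_a$ and $\mu\delta=\delta\mu$.  If
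$z_V=\sum_ax_a$, then $\mu(z_Vw)=z_V\mu(w)+w$ for all $w\in T_+$.
\end{lemma}

\begin{proof}
The first claim is clear.  Define a bilinear operation on $T_+$ by
letting $ux_a\odot x_bv$ be $ux_av$ if $a=b$, and $0$ otherwise.  Then
\begin{equation}\label{eq:mu}
\mu(vw)=\mu(v)w+v\mu(w)+v\odot w\qquad(v,w\in T_+).
\end{equation}
Since $\mu(z_V)=0$ and $z_V\odot w=w$, the last claim follows.

Let $\epsilon$ be $1$ if $a$ and $b$ lie in the same block, and $0$
otherwise.  Let $\epsilon'$ be $1$ if $a=b$, and $0$ otherwise.  Then
\[
\delta(x_a)\odot x_b=\epsilon\,x_ax_b-\epsilon's_ax_a,\qquad
x_a\odot\delta(x_b)=\epsilon'x_as_a-\epsilon\,x_ax_b .
\]
The sum of these is $\delta(x_a\odot x_b)$.  As
$uv\odot wy=u(v\odot w)y$ for $v,w\in T_+$, it follows that $\delta$ is
a derivation for $\odot$.  By \eqref{eq:mu}, the commutator
$\mu\delta-\delta\mu$ is then a derivation of $T_+$.  It vanishes on
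letters, because $\mu([x_a,s_a])=x_a-x_a=0$.
\end{proof}

\subsection{Dividing by the central element}
Let $\ca$ be hypersolvable, and let $\cb$ be a supersolvable
arrangement with the same rank-two flats.  They have the same holonomy
Lie algebra.  A maximal modular chain of $\cb$ partitions the
hyperplanes into sets $V_1,\dots,V_m$, with each
$V_{\le j}=V_1\cup\dots\cup V_j$ a flat of $\cb$.  Let $R_j\subseteq R$
be the subalgebra generated by the $x_H$ with $H\in V_{\le j}$.  The
element $z_j=z_{V_{\le j}}$ is central in $R_j$.

Fix $H\in V_{<j}$.  The rank-two flats through $H$ partition $V_j$, and
a flat that meets $V_j$ consists of $H$ and one block.  The holonomy
relations give $[x_H,x_a]=[x_a,s_a]$ for $a\in V_j$.  In other words,
$\operatorname{ad}x_H$ acts on these letters as a derivation $\delta_H$
of the kind in Lemma~\ref{lem:mu}.

Write $T_j$ for the free algebra on $V_j$.  The relations just noted
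show that the product map $T_1\otimes\dots\otimes T_m\to R$ is onto.
The algebra of $\cb$ is Koszul \cite{SY}, with Hilbert series
$\prod_j(1+\abs{V_j}t)$ by \cite{St}.  So $R$ has Hilbert series
$\prod_j(1-\abs{V_j}t)^{-1}$, and the product map is bijective.  This
recovers the known decomposition $R_j=R_{j-1}\otimes T_j$.

\begin{prop}\label{prop:rho}
There is a linear map $\rho\colon R_+\to R_+$ such that $\rho(zv)=v$
for all $v\in R_+$, and $\rho(Rx_H)\subseteq Rx_H$ for all $H\in\ca$.
\end{prop}

\begin{proof}
Put $R^{(j)}=R_{j-1}\otimes(T_j)_+$.  This is an ideal of $R_j$, and
$R_+=\bigoplus_jR^{(j)}$.  Define $\mu_j$ on $R^{(j)}$ by
$\mu_j(uw)=u\mu(w)$, for $u\in R_{j-1}$ and $w\in(T_j)_+$.

Since $z_juw=uz_{j-1}w+uz_{V_j}w$, Lemma~\ref{lem:mu} gives
$\mu_jz_j-z_j\mu_j=1$ on $R^{(j)}$.  By induction,
$\mu_j^{k+1}z_j=z_j\mu_j^{k+1}+(k+1)\mu_j^k$.  Define $\rho$ on
$R^{(j)}$ by
\[
\rho=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,z_j^k\mu_j^{k+1}.
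\]
The sum is finite on each element, as $\mu_j$ lowers degree.  It
telescopes to give $\rho(z_jv)=v$ for $v\in R^{(j)}$.  Now
\[
zv=vz=z_jv+\sum_{i>j}vz_{V_i}.
\]
For $i>j$, the term $vz_{V_i}$ lies in $R^{(i)}$ and is killed by
$\mu_i$.  Hence $\rho(zv)=v$.

Next let $H\in V_i$.  Then
\[
Rx_H=R_{i-1}T_ix_H\ \oplus\ \bigoplus_{j>i}R^{(j)}x_H .
\]
The first summand lies in $R^{(i)}$, and is stable under $z_i$ and
$\mu_i$.  For $j>i$, the formula $uwx_H=ux_Hw-u\,\delta_H(w)$ and
Lemma~\ref{lem:mu} show that $\mu_j$ commutes with right multiplication
by $x_H$.  So $R^{(j)}x_H\subseteq R^{(j)}$ is stable under $z_j$ and
$\mu_j$.  Thus $\rho$ preserves $Rx_H$.
\end{proof}

\begin{prop}\label{prop:inj}
Let $\mathcal U$ be an upper set of flats of $\ca$ that contains every
singular flat, but not the flat of rank $0$.  Put
$\fa=\bigoplus_{X\in\mathcal U}A_X$.  Then $z$ acts injectively on
$H(\wK(A/\fa))$.
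\end{prop}

\begin{proof}
We have $K(A/\fa)=\bigoplus_{X\notin\mathcal U}R\otimes A_X^*$.  For
$X\notin\mathcal U$, the summands indexed by $Y\le X$ form the
subcomplex $K(A_{\le X})$.  It is obtained from the Koszul complex of
the algebra $A_{\le X}$ by extending scalars from $U(\h_{A_{\le X}})$
to $R$.  This extension is free, since $\h_{A_{\le X}}$ is a retract of
$\h$.  The algebra $A_{\le X}$ is Koszul, because $X$ is not singular
\cite{SY}.  Hence $K(A_{\le X})$ has no homology in positive degrees.

We extend $\rho$ to a chain map of $\wK(A/\fa)$ that preserves each
summand $R\otimes A_X^*$, by induction on $p=\rk X\ge1$.  Let
$v\in R\otimes A_X^*$.  If $X=\{H\}$, then $\rho(dv)\in Rx_H$ by
Proposition~\ref{prop:rho}.  If $p\ge2$, then $\rho(dv)$ is a cycle of
positive degree in $K(A_{\le X})$, by induction.  In either case
$\rho(dv)$ is the boundary of an element of $R\otimes A_X^*$.  That
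element is unique, since $R\otimes A_X^*$ is the last term of
$K(A_{\le X})$.  We define it to be $\rho(v)$.

By induction, $d\rho(zv)=\rho(z\,dv)=dv$, so uniqueness gives
$\rho(zv)=v$.  Thus multiplication by $z$ has a left inverse that is a
chain map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}
Localizations of supersolvable arrangements are supersolvable
\cite{St}, so the singular flats form an upper set.  They have rank at
least $3$.  Put
\[
\fa=\bigoplus_{X\text{ singular}}A_X,\qquad D=\fa+\partial\fa .
\]
Then $D\subseteq A_{\ge2}$ is a $\partial$-stable ideal.  It is
generated by $\partial\fa$, since $a=e_H\partial a$ whenever $a\in A_X$
and $H\in X$.

Assume $\kappa\ge2$.  Let $a\in A_X$ and $b\in A_Y$, with $X$ and $Y$
singular.  The product $a\,\partial b$ lies in $A_{\le X\vee Y}$ and
has degree $\rk X+\rk Y-1>\rk(X\vee Y)$.  So it is zero, and
$\partial a\,\partial b=\partial(a\,\partial b)=0$.  Thus $D^2=0$.

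The map $H(\wK(A/D))\to H(\wK(A/\fa))$ is zero, because $z$ kills its
source (Lemma~\ref{lem:kill}) and is injective on its target
(Proposition~\ref{prop:inj}).  The map to $H(\wK(A))$ factors through
it.  Part (1) now follows from Proposition~\ref{prop:crit}.

Assume $\kappa\ge3$.  Let $\mathcal U'$ consist of the flats that are
singular or are covered by a singular flat.  It is an upper set, by
semimodularity.  Put
\[
\fa'=\bigoplus_{Y'\in\mathcal U'}A_{Y'},\qquad D'=\fa'+\partial\fa',
\]
so that $D\subseteq\fa'\subseteq D'\subseteq A_+$.  Let $a\in A_X$ with
$X$ singular, and let $b\in A_{Y'}$, where $Y'$ equals or is covered by
a singular flat $Y$.  Then $a\,\partial b$ lies in $A_{\le X\vee Y}$,
in degree at least $\rk X+\rk Y-2>\rk(X\vee Y)$.  As before, $DD'=0$.

The map $H(\wK(A/D'))\to H(\wK(A/D))$ factors through $H(\wK(A/\fa'))$,
so it too is zero by Lemma~\ref{lem:kill} and
Proposition~\ref{prop:inj}.  Proposition~\ref{prop:crit} gives part
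(2).  Examples~\ref{ex:nonfree} and~\ref{ex:nonsplit} show that the
bounds cannot be lowered.\qed

\begin{remark}\label{rem:range}
Suppose $\ca$ has singular range $(c,d)$ in the sense of
\cite[Definition~4.4]{DS}.  Flats of rank less than $c$ are not
singular.  Also, $\ca$ arises by fibred extensions from a flat $Z$ of
rank $d$.  Adding a modular step preserves supersolvability, so
$X\cap Z$ is singular whenever $X$ is.  Therefore $\kappa\ge2c-d$.  The
arrangements of \cite[Theorem~1.8]{DS} have $c\ge3$ and $d\le c+1$.
They satisfy $\kappa\ge2$, and $\kappa\ge3$ unless $(c,d)=(3,4)$.
\end{remark}

\begin{example}\label{ex:theta}
Join two vertices by three paths of lengths $a\le b\le b'$, where
$a+b\ge4$.  The graphic arrangement is $2$-generic, with $\kappa=a$.
So $\n$ is free for $a\ge2$, and $\g$ splits linearly for $a\ge3$.  For
$a\ge2$ each cycle is a flat, and a cycle of rank $q$ contributes a
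nonzero summand to $M_q$, by retraction.  Thus $M_{a+b-1}$ and
$M_{b+b'-1}$ are both nonzero.  For large $b'$,
Theorem~\ref{thm:alg} does not apply.
\end{example}

\section{Two-generic arrangements}

\subsection{Proof of Theorem~\ref{thm:gen}}
For $Z\subseteq\ca$, let $\spn Z$ be the span of the linear forms
defining the hyperplanes in $Z$.  Then
$\rk X+\rk Y-\rk(X\vee Y)=\dim(\spn X\cap\spn Y)$.  A $2$-generic
supersolvable arrangement is Boolean, so a flat of $\ca$ is singular
exactly when it contains a circuit.  This gives
(2)$\Leftrightarrow$(3), and (2)$\Rightarrow$(1) is
Theorem~\ref{thm:hyp}.

It remains to show that $\n$ is not free when there are circuits
$C_1,C_2$ with $\dim(\spn{C_1}\cap\spn{C_2})\le1$.  Put
$r_j=\rk C_j\ge3$ and $p=r_1+r_2-2$.  We will construct a class in
$H_p(K(A))$ outside the image of $\eta$.  Here $R$ is the ring of
polynomial functions on $A_1$.

\smallskip
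\emph{Step 1: a sphere of flats.}
The two circuits share at most one hyperplane.  Choose $t_j\in C_j$,
with $t_1=t_2$ if they do share one.  The sets $I_j=C_j\setminus t_j$
are disjoint, and $I_j$ gives a basis of $\spn{C_j}$.  Since
$\spn{C_1}\cap\spn{C_2}$ is at most a line, we may choose $s_j\in I_j$
so that $I_j'=I_j\setminus s_j$ satisfies
\[
\spn{I_1'}\cap\spn{C_2}=\spn{I_2'}\cap\spn{C_1}=0 .
\]
Let $\Sigma$ be the simplicial complex of subsets of $I_1\cup I_2$ that
contain neither $I_1$ nor $I_2$.  It is a sphere of dimension $p-1$,
and $\sigma_0=I_1'\cup I_2'$ is a facet.  For $\sigma\in\Sigma$, let
$F(\sigma)$ be the flat spanned by $\sigma$.  We note two properties.
\begin{enumerate}
\item[(a)] If $s_2\notin\sigma$, then
$F(\sigma)\cap C_1=\sigma\cap I_1$.  The same holds with the indices
exchanged.
\item[(b)] The flat $F(\sigma)$ does not contain both $t_1$ and $t_2$.
\end{enumerate}
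For (a), the choice of $s_2$ gives
$\spn\sigma\cap\spn{C_1}=\spn{\sigma\cap I_1}$.  This space contains no
further member of the circuit $C_1$, since
$\abs{\sigma\cap I_1}\le\abs{C_1}-2$.  For (b), each set
$(\sigma\cap I_j)\cup t_j$ is independent.  Their spans meet in at most
a line, so together they span a space of dimension at least
$\abs\sigma+1$.

\smallskip
\emph{Step 2: a cycle.}
For any flats $F_1\subseteq\dots\subseteq F_k$, the functional
$z_{F_1}\wedge\dots\wedge z_{F_k}$ on $\bigwedge^kA_1$ belongs to
$A_k^*$.  Indeed, put $F_0=\emptyset$ and $F_{k+1}=\ca$.  Given a
circuit $C$, take the least $i$ with $C\subseteq F_i$.  Since $F_{i-1}$
is a flat, there are two members $H,H'$ of $C$ outside it.  Every
$z_{F_j}$ vanishes on $e_H-e_{H'}$, and this element divides
$\partial e_C$.

For nonempty $\sigma\in\Sigma$, write $y_\sigma=z_{F(\sigma)}$, and put
$P=\prod_\sigma y_\sigma\in R$.  On wedge products, \eqref{eq:K} is the
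usual Koszul differential.  Hence
\[
(\sigma_1\subset\dots\subset\sigma_k)\longmapsto
\frac1{y_{\sigma_1}\cdots y_{\sigma_k}}\otimes
y_{\sigma_1}\wedge\dots\wedge y_{\sigma_k}
\]
is a chain map from the augmented chain complex of the barycentric
subdivision of $\Sigma$ to $R[P^{-1}]\otimes_RK(A)$.  Let $\zeta$ be
the image of the fundamental cycle.  Then $P\zeta$ is a cycle in
$K_p(A)$.

\smallskip
\emph{Step 3: a nonzero value.}
Consider the elements
\begin{align*}
\omega&=\prod_{H\in I_1'}(e_H-e_{t_1})\prod_{H\in I_2'}(e_H-e_{t_2})\in A_p,\\
\lambda(\varepsilon)&=(e_{s_1}-e_{t_1})+2(e_{s_2}-e_{t_2})
+\varepsilon\sum_{j=1}^2\sum_{H\in I_j'}(e_H-e_{t_j})\in A_1 .
\end{align*}
We evaluate $\zeta(\omega)\in R[P^{-1}]$ at $\lambda(\varepsilon)$,
treating $\varepsilon$ as a variable.

If $\sigma\subseteq\sigma_0$, then (a) gives
$F(\sigma)\cap(C_1\cup C_2)=\sigma$.  So
$y_\sigma(\lambda(\varepsilon))=\abs\sigma\varepsilon$.

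If $\sigma\not\subseteq\sigma_0$, we claim that
$y_\sigma(\lambda(0))\ne0$.  Otherwise, for each $j$, the flat
$F(\sigma)$ contains both or neither of $s_j$ and $t_j$.  Say
$s_1\in\sigma$, so that $t_1\in F(\sigma)$.  By (b),
$t_2\notin F(\sigma)$, and so $s_2\notin\sigma$.  Then (a) gives
$t_1\notin F(\sigma)$, a contradiction.

It follows that $P(\lambda(\varepsilon))\ne0$.  Also, a maximal chain
can contribute a pole of order $p$ at $\varepsilon=0$ only if it ends
in $\sigma_0$.  Such chains correspond to the $p!$ orderings $\pi$ of
$\sigma_0$.  Up to one overall sign, the chain for $\pi$ has
coefficient $\sgn\pi$ in the fundamental cycle.  Its wedge product
takes the value $\sgn\pi$ on $\omega$, and its denominator is
$p!\,\varepsilon^p$.  Therefore $\zeta(\omega)$ has leading term
$\pm\varepsilon^{-p}$, and
\begin{equation}\label{eq:nonzero}
(P\zeta)(\omega)\text{ does not vanish identically on the line }
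\lambda(\varepsilon).
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
The product of the $r_j$ elements $e_H-e_{t_j}$, $H\in I_j$, is
$\pm\partial e_{C_j}=0$.  So these elements define an algebra map
$f\colon\wA=G_{r_1}\otimes G_{r_2}\to A$.  Its image contains $\omega$
and $\lambda(\varepsilon)$.  The induced map
$f^*\colon K(A)\to K(\wA)$ restricts polynomials to $\wA_1$ and
functionals to $\wA$.  By \eqref{eq:nonzero}, $f^*(P\zeta)\ne0$.  Since
$K(\wA)$ ends in degree $p$, this cycle is not a boundary.

By Lemma~\ref{lem:prod} and naturality, the class of $P\zeta$ is not in
the image of $\eta$.  By Lemma~\ref{lem:free}, $\n_A$ is not free.\qed

\begin{example}
The arrangement of \cite[Example~3.3]{DS} is $2$-generic, with defining
polynomial $xyz(x-w)(y-w)(z-w)(x-u)(y-u)$.  The circuits
$\{x,z,x-w,z-w\}$ and $\{x-w,y-w,x-u,y-u\}$ each have rank $3$, and
their union has rank $5$.  So $\n_A$ is not free, as Denham and Suciu
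found by machine computation.
\end{example}

\subsection{The converse needs $2$-genericity}

\begin{example}\label{ex:converse}
Let $\Gamma_0$ be the complete graph on $\{u,v,a,b\}$ with the edge
$uv$ removed.  Let $\Gamma$ be two copies of $\Gamma_0$ glued at $u$
and $v$.  Its arrangement $\ca$ is hypersolvable, being a slice of the
product of two copies of the supersolvable arrangement of $\Gamma_0$,
with the same triangles.  The induced cycles $uava'$ and $ubvb'$ are
singular flats of rank $3$ whose join has rank $5$.  So $\kappa\le1$.
We show that $\n_A$ is nevertheless free.

Let $B_0\subset A^+$ be the algebras of $\Gamma_0$ and of the complete
graph.  Let $I_0\subset B_0$ be the sum of the components whose flats
connect $u$ to $v$.  Then $e_{uv}I_0=0$ in $A^+$, and
$B_0/I_0=A^+/(e_{uv})$.  This last algebra is Koszul, and its holonomy
Lie algebra $\h'$ is a subalgebra of $\h_{A^+}$.  Over $U(\h_{B_0})$,
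the complex $K(B_0/I_0)$ therefore computes the homology of the kernel
of the surjection $\h'\to\h_{B_0}$.  That kernel lies in the free Lie
algebra on $x_{uv},x_{av},x_{bv}$, so it is free.  Hence $K(I_0)$ has
homology only in degree $2$.

Now put $B=B_0\otimes B_0$ and $I=I_0\otimes I_0$.  Then $K(I)$ has
homology only in degree $4$.  A cycle of $\Gamma$ that lies in neither
half consists of a path from $u$ to $v$ in each half.  So $A=B/J$, with
$J=I+\partial I$.

The map $I_0\to B_0/I_0$ induced by $\partial$ is injective, because
$y=e_{uv}\partial y$ for $y\in I_0$.  Projecting to
$(B_0/I_0)\otimes B_0$, we see that $\partial\colon I\to J/I$ is
bijective.  It is $B$-linear up to sign, and lowers degree by one.
Consequently $M_q=H_q(K(J))$ vanishes unless $q=3$ or $q=4$.  By
Theorem~\ref{thm:alg}, $\n_A$ is free.
\end{example}

\section{A topological interpretation}

Let $\ca$ be an arrangement in $\C^\ell$, and fix $k\ge1$.  Let $Y$ be
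the complement in $\C^{(k+1)\ell}$ of the subspaces $H^{\times(k+1)}$,
$H\in\ca$.  By \cite[\S7.3]{DS}, $Y$ is simply connected, and
$\pi_*(\Omega Y)\otimes\Q$ is $\g_A$ with a new grading: internal
degree $i$ and polynomial degree $n$ become degree $i+2kn$.

\begin{corollary}
If $\ca$ is $2$-generic, then the $(2k+1)$-connected cover of $Y$ has
the rational homotopy type of a wedge of spheres if and only if
$\kappa(\ca)\ge2$.
\end{corollary}

\begin{proof}
The Lie algebra $\h$ is abelian, so it is exactly the part of
$\pi_*(\Omega Y)\otimes\Q$ in degree $2k$.  The rational homotopy Lie
algebra of the cover is therefore $\n_A$.  A simply connected space is
rationally a wedge of spheres if and only if that Lie algebra is free
\cite[\S24]{FHT}.  Now apply Theorem~\ref{thm:gen}.
\end{proof}

\end{document}
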